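\documentclass[onecolumn,nofootinbib,notitlepage,amsmath,amssymb,fleqn,aps,prd,10pt]{revtex4-1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\tilde p}
\newcommand{\tK}{\tilde K}
\newcommand{\tL}{\tilde L}
\newcommand{\Alaric}{\textsc{Alaric}}

\begin{document}
\title{Recoil-Safe Subtraction with Heavy Quarks and Initial-State Partons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a next-to-leading order infrared subtraction scheme in the kinematics of the \Alaric{} parton shower for processes with incoming massless partons and final-state partons of arbitrary mass. All integrated counterterms are obtained in terms of dilogarithms and elementary functions, for any time-like recoil momentum. The scheme contains the known massless final-state scheme, whose scalar integral we also compute to all orders in the dimensional regulator. We verify analytically that the counterterms reproduce the universal one-loop poles, the mass factorization constant of a heavy quark, and the Drell-Yan coefficient functions.
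\end{abstract}

\maketitle

\section{Introduction}
Most comparisons between QCD and collider data rely on parton-shower event generators~\cite{Buckley}. The recoil prescription of traditional dipole showers limits their logarithmic accuracy~\cite{Dasgupta}, and several algorithms have been designed to remove this limitation. One of them is \Alaric, whose kinematics mappings preserve next-to-leading logarithmic (NLL) accuracy and are available for massless final states~\cite{Herren}, heavy quarks~\cite{Assi} and hadron collisions~\cite{Hadron}.

Matching such a shower to a next-to-leading order (NLO) calculation with the MC@NLO method~\cite{MCNLO} is most direct if the infrared counterterms use the mappings of the shower. The S-MC@NLO algorithm~\cite{SMCNLO} then generates the first emission from the counterterms themselves, and the matched samples are the input to NLO multi-jet merging~\cite{MEPS}. The process-independent ingredient is the integral of the counterterms in $d=4-2\eps$ dimensions.

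H\"oche, Krauss, Meinzinger and Reichelt computed these integrals for massless final states, and used them for matching and merging in $e^+e^-\to$ hadrons~\cite{HKMR}. They left heavy quarks and colored initial states open. H\"oche and Reichelt have since treated resonance decays, with massless $b$-quarks~\cite{HR}. For massive partons, Assi and H\"oche derived the phase space and the angular integrals, but left the energy integrals to numerical evaluation~\cite{Assi}. All of these works build on the identified-particle subtraction of Catani and Seymour~\cite{CS}, which covers massless initial states as well. Its use in event generators is discussed in~\cite{HLS} and in App.~C of~\cite{Herren}. Outside the \Alaric{} framework, a subtraction with global recoil was completed in~\cite{NS}, and NLL showers have been matched at NLO~\cite{ESME} and extended to massive quarks~\cite{PSmass}. Most recently, Caletti et al.\ adapted FKS subtraction to recoil-safe mappings for multiplicative matching~\cite{Flame}.

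This paper gives the \Alaric{} counterterms in closed form for both of the open cases and for their combination, which is needed for example in top-quark production at hadron colliders. To our knowledge, they are the first closed-form integrals for massive partons in these mappings. The mappings themselves are unchanged. For massless emitters we integrate the existing scalar kernel, with a spectator of any mass. For massive emitters we introduce a new non-negative kernel. It agrees with that of~\cite{Assi} in the soft, quasi-collinear and massless limits, and its energy integral reduces to dilogarithms.

The counterterms and their integrals are derived in Sec.~\ref{sec:analytic}. Section~\ref{sec:tests} establishes the cancellation of singularities and tests the finite parts against known results. Section~\ref{sec:outlook} describes what remains to be done.

\section{Analytic results}
\label{sec:analytic}
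We use conventional dimensional regularization and mark Born momenta with a tilde. As in~\cite{HKMR}, the counterterms consist of scalar terms and pure splitting remainders. There is one scalar term for each gluon $j$, emitter $i$ and color spectator $k\neq i$,
\begin{equation}\label{eq:ct}
 \mathcal D^{(s)}_{ij,k}=-8\pi\alpha_s\mu^{2\eps}\,\bar w_{ik}\,
 \langle\mathcal M_B|{\bf T}_i{\bf T}_k|\mathcal M_B\rangle\;,
\end{equation}
where $\mathcal M_B$ is the Born amplitude. We abbreviate
\begin{equation}
 C_\eps=\frac{\alpha_s}{2\pi}\frac{(4\pi\mu^2)^\eps}{\Gamma(1-\eps)}\;,\qquad
 G=\frac{\Gamma^2(1-\eps)}{\Gamma(1-2\eps)}\;.
\end{equation}
Expanded results are given up to terms of $\mathcal O(\eps)$.

\subsection{Scalar contribution}
\label{sec:scalar}
Consider a final-state emitter of mass $m\ge0$. The recoil momentum $\tK$ is either a sum of final-state momenta that excludes the emitter, or minus a sum that includes it. We require $\tK^2>0$. In the radiation kinematics of~\cite{Herren,Assi}, $p_i$ stays on shell and in the plane of $\tp_i$ and $\tK$, and
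\begin{equation}\label{eq:map}
 n=\tK+\tp_i-p_i=K+p_j\;,\qquad K^2=\tK^2\;,\qquad
 p_in=z\,\tp_i\tK\;,\qquad p_jn=(1-z)\,\tp_i\tK\;.
\end{equation}
A Lorentz transformation of the particles in the sum then restores momentum conservation. Kernels are evaluated before this step, with the Born momentum of the spectator. Energies refer to the rest frame of $n$, whose future-pointing unit vector is $\hat n$. Thus $E_i/E_j=z/(1-z)$. The range of $z$ is $[z_-,1]$, with
\begin{equation}
 z_-=\frac{m(\pm M-m)}{\tp_i\tK}\;,\qquad M^2=(\tp_i+\tK)^2\;,
\end{equation}
where the sign is that of $\tp_i\tK$. The one-emission phase space is (Eq.~(39) of~\cite{Assi})
\begin{equation}\label{eq:ps}
 \dd\Phi_{+1}=\frac{\dd z}{1-z}\,J^{1-2\eps}\Big(\frac{E_j}{2\pi}\Big)^{2-2\eps}\frac{\dd\Omega_j}{4\pi}\;,\qquad
 J^2=\frac{(p_in)^2-m^2n^2}{(\tp_i\tK)^2-m^2\tK^2}\;.
\end{equation}
Here $J^{1-2\eps}$ is the change in the one-particle measure of the emitter in the rest frame of $\tp_i+\tK$. The other factors are the measure of $p_j$, with $E_j$ fixed by $K^2=\tK^2$.

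The kernel is built from a rescaled spectator momentum, $\tL=\nu_{ik}\tp_k$. The positive numbers $\nu_{ik}$ obey $\nu_{ik}\nu_{ki}=1$, and $\tp_k$ has positive energy also for an incoming spectator. We exclude comoving massive legs and define
\begin{equation}
 S=\tp_i\tL+\sqrt{(\tp_i\tL)^2-m^2\tL^2}\;,\qquad \beta=\frac{\tL^2}{S}\;,\qquad
 D(z)=1+\frac{1-z}{\rho}\;,\qquad \zeta(z)=\frac{z-z_-}{1-z_-}\;.
\end{equation}
The parameter $\rho$ must satisfy $\rho>0$ or $\rho\le-1$, so that $D>0$ for $0<z\le1$. The vector $\bar\ell=\tL-\beta\tp_i$ is light-like, with $2\bar\ell\tp_i=S-\beta m^2>0$. Away from the soft limit we continue $\tL$ as
\begin{equation}\label{eq:L}
 L=\frac1D\bigg[\beta\,p_i+\big(Sz^2-\beta m^2\big)\frac{\bar\ell}{2\bar\ell p_i}\bigg]\;,
 \qquad\text{so that}\qquad
 2p_iL=\frac{Sz^2+\beta m^2}{D}\;,\qquad L^2=\frac{\beta Sz^2}{D^2}\;.
\end{equation}
Our scalar kernel is
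\begin{equation}\label{eq:kernel}
 \bar w_{ik}=\frac{\zeta}{J}\,\frac{1}{2p_ip_j}
 \bigg[\frac{(p_i+L)^2}{(p_i+L)p_j}-\frac{m^2}{p_ip_j}-\frac{L^2}{Lp_j}\bigg]\;.
\end{equation}
At $z=1$ we have $L=\tL$ and $\zeta=J=1$. For $m=0$ we have $\zeta=J=z$ and $L=z\tL/D$. The default parameters are
\begin{equation}\label{eq:default}
 \nu_{ik}=\bigg|\frac{\tp_i\tK}{\tp_k\tK}\bigg|\;,\qquad \rho=\frac{\tp_k\tK}{\tp_k\tp_i}\;.
\end{equation}
They apply if both legs of the dipole use the same $\tK$ up to a sign. For $m=0$ they give $L=\tp_k\,(p_in)/(\tp_kn)$, which is the kernel of~\cite{Herren,Assi,HKMR}. The choice $\nu_{ik}=1$, $\rho=-1$ allows a different recoil for each leg. For massless partons it gives the Catani-Seymour partial fractioning used in~\cite{HR}.

Reference~\cite{Assi} keeps $L=\tp_k\,(p_in)/(\tp_kn)$ for $m>0$, and has no factor $\zeta/J$. Its energy integral then contains $\sqrt{(p_i\tp_k)^2-m^2m_k^2}$. In terms of the light-cone fraction of $p_i$ this is the root of a quartic, which generically defines an elliptic curve. Equation~\eqref{eq:L} avoids the root because it makes $(p_iL)^2-m^2L^2$ a perfect square. The general idea of adjusting a massive kernel away from its limits to simplify the integral is that of~\cite{CDST}.

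We write $8\pi\alpha_s\mu^{2\eps}\int\dd\Phi_{+1}\,\bar w_{ik}=C_\eps\,S^{-\eps}I^{(s)}_{ik}$. Equation~\eqref{eq:ps} gives
\begin{equation}\label{eq:master}
 I^{(s)}_{ik}=\int_{z_-}^1\frac{\dd z}{1-z}\,J^{1-2\eps}\Big(\frac{S}{4E_j^2}\Big)^{\eps}
 \big\langle E_j^2\,\bar w_{ik}\big\rangle\;,
\end{equation}
where $\langle\dots\rangle$ is $4G/(1-2\eps)$ times the average over the directions of $p_j$. Let $\ell$ be light-like, and let $c$ be time-like with rapidity $y_c$ in the $n$ frame. Define
\begin{equation}\label{eq:h}
 X(c)=\frac{\ell c}{(\ell\hat n)\sqrt{c^2}}\;,\qquad
 h(c)=\sum_\pm\Li\big(1-X(c)\,e^{\pm y_c}\big)\;,\qquad F(c)=h(c)+\ln^2X(c)\;.
\end{equation}
We need two standard angular integrals~\cite{Angular}, which in this notation read
\begin{align}
 \Big\langle\frac{E_j^2}{(cp_j)^2}\Big\rangle&=\frac4{c^2}\Big[1+2\eps\,y_c\coth y_c+\mathcal O(\eps^2)\Big]\;,\label{eq:ang1}\\
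 \Big\langle\frac{E_j^2}{(\ell p_j)(cp_j)}\Big\rangle&=-\frac{2G}{\eps\,\ell c}\,X(c)^{-2\eps}\Big[1+2\eps^2h(c)+\mathcal O(\eps^3)\Big]\;.\label{eq:ang2}
\end{align}

\subsection{Massless emitters}
For $m=0$ we use Eq.~\eqref{eq:ang2} with $\ell=p_i$, once for $c=p_i+L$ and once for $c=L$. In both cases $2p_ic=Sz^2/D$, while $c^2/(2p_ic)$ equals $1+\beta/D$ and $\beta/D$, respectively. Hence
\begin{equation}\label{eq:B}
\begin{split}
 I^{(s)}_{ik}&=-\frac{2G}{\eps}\int_0^1\dd z\,\frac{z^{1-2\eps}}{(1-z)^{1+2\eps}}\,B(z)\;,\\
 B(z)&=\frac{(D+\beta)^{1+\eps}}{D}\big[1+2\eps^2h(p_i+L)\big]-\frac{\beta^{1+\eps}}{D}\big[1+2\eps^2h(L)\big]+\mathcal O(\eps^3)\;.
\end{split}
\end{equation}
The expansions are $B(z)=1+\eps\,b(z)+\dots$ and $B(1)=1+\eps b_1+\eps^2b_2+\dots$, with
\begin{equation}
\begin{split}
 b(z)&=\ln(D+\beta)+\frac\beta D\ln\Big(1+\frac D\beta\Big)\;,\qquad b_1=(1+\beta)\ln(1+\beta)-\beta\ln\beta\;,\\
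 b_2&=(1+\beta)\Big[\tfrac12\ln^2(1+\beta)+2h(\tp_i+\tL)\Big]-\beta\Big[\tfrac12\ln^2\beta+2h(\tL)\Big]\;.
\end{split}
\end{equation}
Here and below, functions of Born momenta are evaluated in the rest frame of $\tK$. The term $B(1)$ integrates to an Euler beta function, and we find
\begin{equation}\label{eq:I0split}
 I^{(s)}_{ik}=\frac1{\eps^2}+\frac{2+b_1}\eps+8-\frac{5\pi^2}6+2b_1+b_2-2R_0\;,\qquad
 R_0=\int_0^1\dd z\,z\,\frac{b(z)-b_1}{1-z}\;.
\end{equation}
Let $\rho'=\rho(1+\beta)$, $D_0=1+1/\rho$ and $u=1-z$. Then $D+\beta=(1+\beta)(1+u/\rho')$ and $z/(uD)=1/u-(1+\rho)/(\rho+u)$. The two terms of $b$ therefore contribute to $R_0$
\begin{equation}
\begin{split}
 &1-\Li(-1/\rho')-(1+\rho')\ln(1+1/\rho')\qquad\text{and}\\
 &\beta\Big\{\ln(1+1/\beta)-\Li(-1/\rho')+(1+\rho)\big[\Li(-D_0/\beta)-\Li(-1/\beta)\big]\Big\}\;.
\end{split}
\end{equation}
The result for a massless emitter and a spectator of any mass is
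\begin{equation}\label{eq:I0}
\begin{split}
 I^{(s)}_{ik}=&\;\frac1{\eps^2}+\frac{2+b_1}\eps+6-\frac{5\pi^2}6+b_2+2\ln(1+\beta)+2(1+\beta)\Li\Big(-\frac1{\rho'}\Big)\\
 &+2(1+\rho')\ln\Big(1+\frac1{\rho'}\Big)-2\beta(1+\rho)\bigg[\Li\Big(-\frac{D_0}\beta\Big)-\Li\Big(-\frac1\beta\Big)\bigg]\;.
\end{split}
\end{equation}

For two massless legs and the parameters~\eqref{eq:default}, no expansion is needed. Let $\vartheta(z)=\sin^2(\theta_{ik}/2)$ in the $n$ frame, and $\tilde\vartheta=\vartheta(1)$. Equation~\eqref{eq:map} implies $1-\vartheta(z)=(1-\tilde\vartheta)/D$. By reflection symmetry, $\langle E_j^2\bar w_{ik}\rangle$ is half the integral of the full eikonal. It thus equals $-(2G/\eps)\,\vartheta^{-\eps}\,{}_2F_1(-\eps,-\eps;1-\eps;1-\vartheta)$~\cite{Angular}, and
\begin{equation}
 B(z)=D^\eps\,{}_2F_1\big(-\eps,-\eps;1-\eps;(1-\tilde\vartheta)/D\big)\;.
\end{equation}
The $N$-th term of this series contains $D^{\eps-N}$, whose $z$-integral is the beta function times ${}_2F_1(N-\eps,-2\eps;2-4\eps;-1/\rho)$. Since $(-\eps)_N(N-\eps)_{N'}=(-\eps)_{N+N'}$, the double sum is an Appell function,
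\begin{equation}\label{eq:appell}
 I^{(s)}_{ik}=\frac{\Gamma^2(1-\eps)\,\Gamma(2-2\eps)}{\eps^2\,\Gamma(2-4\eps)}\,
 F_2\Big(-\eps;-\eps,-2\eps;1-\eps,2-4\eps;1-\tilde\vartheta,-\frac1\rho\Big)\;.
\end{equation}
Outside the domain of the series it is defined by analytic continuation.

\subsection{Massive emitters}
For $m>0$ let $\alpha=S/m^2$, $\lambda_+=\alpha z^2/D$ and $\lambda_-=\beta/D$. By Eq.~\eqref{eq:L}, the vector $c_t=p_i+tL$ satisfies $c_t^2=m^2(1+t\lambda_+)(1+t\lambda_-)$. Combining denominators gives
\begin{equation}
 \frac{2J}{\zeta}\,\bar w_{ik}=(p_i+L)^2\int_0^1\frac{\dd t}{(c_tp_j)^2}-L^2\int_0^\infty\frac{\dd t}{(c_tp_j)^2}-\frac{m^2}{(p_ip_j)^2}\;.
\end{equation}
We apply Eq.~\eqref{eq:ang1} and change to the rapidity $\phi$ of $c_t$ relative to $p_i$,
\begin{equation}
 e^{2\phi}=\frac{1+t\lambda_+}{1+t\lambda_-}\;,\qquad
 \frac{\dd t}{c_t^2}=\frac{2\,\dd\phi}{m^2(\lambda_+-\lambda_-)}\;.
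\end{equation}
This leads to $\langle E_j^2\bar w_{ik}\rangle=2(\zeta/J)\,[A_0(z)+\eps A_1(z)+\dots]$, where
\begin{equation}\label{eq:A0}
\begin{gathered}
 A_0=a_UU-a_VV-1\;,\qquad U=\ln\bigg|\frac{D+\alpha z^2}{D+\beta}\bigg|\;,\qquad V=\ln\frac{\alpha z^2}\beta\;,\\
 a_U=\frac{(D+\alpha z^2)(D+\beta)}{D(\alpha z^2-\beta)}\;,\qquad
 a_V=\frac{\alpha\beta z^2}{D(\alpha z^2-\beta)}\;.
\end{gathered}
\end{equation}
For a massless spectator, all terms with $a_V$ are absent.

The coefficient $A_1$ is needed only at $z=1$. It involves $\int\dd\phi\,2y\coth y$ with $y=y_{c_t}$, which is the soft-photon integral of 't~Hooft and Veltman~\cite{tHV}. We evaluate it using Eq.~\eqref{eq:h} with the light-like vector $\ell=\alpha\tp_i-\tL$. The unit vector $\hat c$ along $c_t$ obeys $\ell\hat c\propto e^\phi$ and $\dd\hat c/\dd\phi=\hat c-\ell/(\ell\hat c)$. Denoting $\phi$-derivatives by a prime, we find $X'=X$ and $y'\sinh y=\cosh y-1/X$, and therefore
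\begin{equation}
 1\pm y'=\pm\frac{Xe^{\pm y}-1}{X\sinh y}\;,\qquad h'=-2\ln X-2y\coth y\;,\qquad F'=-2y\coth y\;.
\end{equation}
It follows that
\begin{equation}\label{eq:A1}
 A_1(1)=2a_U(1)\big[F(\tp_i)-F(\tp_i+\tL)\big]-2a_V(1)\big[F(\tp_i)-F(\tL)\big]-2y_{\tp_i}\coth y_{\tp_i}\;.
\end{equation}
The only pole in Eq.~\eqref{eq:master} comes from $z\to1$, where $E_j\to(1-z)\tilde E_i$ with $\tilde E_i=|\tp_i\tK|/\sqrt{\tK^2}$. Subtracting the endpoint gives
\begin{equation}\label{eq:Im}
 I^{(s)}_{ik}=A_0(1)\bigg[-\frac1\eps+\ln\frac{4\tilde E_i^2(1-z_-)^2}{S}\bigg]-A_1(1)+2R\;,\qquad
 R=\int_{z_-}^1\dd z\,\frac{\zeta A_0(z)-A_0(1)}{1-z}\;.
\end{equation}

It remains to compute $R$. The functions $a_U$ and $a_V$ have simple poles at $w_0=1+\rho$ and $w_\pm=\pm\sqrt{\beta/\alpha}$. Partial fractioning gives
\begin{equation}\label{eq:pf}
\begin{split}
 \frac{\zeta a_U}{1-z}&=-\frac1{1-z_-}+\frac{a_U(1)}{1-z}+\frac{g_0}{z-w_0}+\sum_\pm\frac{g_\pm\,(D(w_\pm)+\beta)^2}{z-w_\pm}\;,\\
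 \frac{\zeta a_V}{1-z}&=\frac{a_V(1)}{1-z}+\frac{g_0}{z-w_0}+\sum_\pm\frac{g_\pm\,\beta^2}{z-w_\pm}\;,\\
 g_0&=\frac{\beta\,w_0^2\,\zeta(w_0)}{w_0^2-\beta/\alpha}\;,\qquad
 g_\pm=\frac{\zeta(w_\pm)}{2\alpha\,w_\pm(1-w_\pm)D(w_\pm)}\;.
\end{split}
\end{equation}
These three poles cancel in $A_0$, because $U(w_\pm)=V(w_\pm)=0$ and $U(w_0)=V(w_0)$. In each term with denominator $z-w$, including $w=1$, we may thus replace $U(z)$ by $U(z)-U(w)$, and likewise for $V$.

Up to a constant, $U=\sum_a\sigma_a\ln|z-r_a|$ with $\sigma_a=(1,1,-1)$. Here $r_1$ and $r_2$ solve $\alpha\rho\,r^2-r+1+\rho=0$, and $r_3=1+\rho'$. For real $w$ and complex $r$,
\begin{equation}
 \mathcal E(w,r)=\int_{z_-}^1\frac{\dd z}{z-w}\ln\bigg|\frac{z-r}{w-r}\bigg|
 =\re\bigg[\Li\Big(\frac{w-z_-}{w-r}\Big)-\Li\Big(\frac{w-1}{w-r}\Big)\bigg]\;.
\end{equation}
No choice of branch is involved, since $\re\Li$ is continuous in the whole complex plane. We define
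\begin{equation}
 \mathcal U(w)=\sum_a\sigma_a\,\mathcal E(w,r_a)\;,\qquad \mathcal V(w)=2\,\mathcal E(w,0)\;,\qquad
 \Lambda_a=\int_{z_-}^1\frac{\dd z}{z-r_a}=\ln\frac{1-r_a}{z_--r_a}\;.
\end{equation}
The constant in Eq.~\eqref{eq:pf} is integrated by parts, and the term $-1$ in $A_0$ contributes $+1$ to $R$. The result is
\begin{equation}\label{eq:R}
\begin{split}
 R=&\;2-U(1)+\re\sum_a\sigma_a\,\zeta(r_a)\,\Lambda_a-a_U(1)\,\mathcal U(1)+a_V(1)\,\mathcal V(1)+T\;,\\
 T=&\;g_0\big[\mathcal U(w_0)-\mathcal V(w_0)\big]
 +\sum_\pm g_\pm\Big[(D(w_\pm)+\beta)^2\,\mathcal U(w_\pm)-\beta^2\,\mathcal V(w_\pm)\Big]\;.
\end{split}
\end{equation}
For a massless spectator, $a_U=1+D/(\alpha z^2)$. The poles at $w_0$ and $w_\pm$ in the first line of Eq.~\eqref{eq:pf} are then replaced by $[(D_0-z_-)/z-z_-D_0/z^2]/[\alpha(1-z_-)]$. Integrating the double pole by parts, and using $U(0)=\sum_a\sigma_a/r_a=0$, we obtain
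\begin{equation}\label{eq:T0}
 T\big|_{\beta=0}=\frac1{\alpha(1-z_-)}\bigg\{(D_0-z_-)\,\mathcal U(0)
 -D_0\Big[U(z_-)-z_-U(1)+z_-\re\sum_a\frac{\sigma_a\Lambda_a}{r_a}\Big]\bigg\}\;.
\end{equation}
Where poles or roots coincide, as for $\rho=-1$, these formulae hold as limits. Equations~\eqref{eq:A0}, \eqref{eq:A1}, \eqref{eq:Im}, \eqref{eq:R} and~\eqref{eq:T0} are the closed form for a massive emitter. The kernel of~\cite{Assi} obeys Eq.~\eqref{eq:Im} as well. In that case $\zeta A_0(z)$ in $R$ becomes $JA_0$, computed from the $\lambda_\pm$ of its own $L$, and one integral remains.

\subsection{Pure splitting remainders}
The final-state remainders use the splitting kinematics of~\cite{Assi}. Here $\tK$ is a sum of final-state momenta that excludes the emitter, and it absorbs only longitudinal recoil. We set
\begin{equation}
\begin{gathered}
 Q^2=(\tp_{ij}+\tK)^2\;,\qquad \hat\kappa=\tK^2/Q^2\;,\qquad \Sigma=Q^2+\tK^2\;,\qquad \Delta=Q^2-\tK^2\;,\\
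 t=(p_i+p_j)^2\;,\qquad z_j=1-z_i=\frac{p_jK}{(p_i+p_j)K}\;,\qquad Y(t)=\sqrt{t^2-2\Sigma t+\Delta^2}\;.
\end{gathered}
\end{equation}
Each counterterm is $8\pi\alpha_s\mu^{2\eps}/(t-m_{ij}^2)$ times a kernel contracted with the Born amplitudes. We write its integral as $C_\eps Q^{-2\eps}I^{(p)}$ times its color factor.

For massless splittings we adopt the kernels of~\cite{HKMR} with their parameter $\eta=1$. The spin averages are $C_F(1-\eps)z_j$, $2C_Az_iz_j$ and $T_R[1-2z_iz_j/(1-\eps)]$. The integrals computed there, including the symmetry factor for $g\to gg$, can be written as
\begin{equation}\label{eq:pure0}
\begin{gathered}
 I^{(p)}_{qq}=\frac{1-\eps}2I_1\;,\qquad I^{(p)}_{gg}=\frac{3-\eps}{18}I_1+\frac{I_2}3\;,\qquad I^{(p)}_{gq}=I_1-\frac{2I^{(p)}_{gg}}{1-\eps}\;,\\
 I_1=-\frac1\eps-3+2\ln(1-\hat\kappa)+\frac{\hat\kappa\ln\hat\kappa}{1-\hat\kappa}\;,\qquad
 I_2=\frac{\hat\kappa}{1-\hat\kappa}\bigg[\sqrt{\frac{\hat\kappa}{1-\hat\kappa}}\arccos\sqrt{\hat\kappa}-\frac{\ln\hat\kappa}2-1\bigg]\;.
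\end{gathered}
\end{equation}

The heavy-quark remainders are finite and can be integrated in four dimensions. With $\vec p$ the momentum of either daughter in their common rest frame,
\begin{equation}
 \dd\Phi_{+1}=\frac{\dd t}{16\pi^2}\,\frac{Y(t)}{Y(m_{ij}^2)}\,\frac{2|\vec p\,|}{\sqrt t}\,\frac{\dd\Omega}{4\pi}\;,\qquad
 t\le t_+=Q^2\big(1-\sqrt{\hat\kappa}\,\big)^2\;.
\end{equation}
For $Q\to Qg$ the kernel is $C_F(1-\eps)z_j$, as in~\cite{Assi}, and the angular average of $z_j$ is $(t-m^2)/(2t)$. The $t$-integral reduces by parts to $y_1=\int\dd t/Y$ and $y_2=\Delta\int\dd t/(tY)$. We find
\begin{equation}\label{eq:IQ}
\begin{split}
 I^{(p)}_{QQ}&=\int_{m^2}^{t_+}\dd t\,\frac{t-m^2}{2t^2}\frac{Y(t)}{Y(m^2)}
 =\frac{(\Delta+m^2\Sigma/\Delta)\,y_2-(\Sigma+m^2)\,y_1}{2Y(m^2)}-1\;,\\
 \cosh y_1&=\frac{\Sigma-m^2}{2Q^2\sqrt{\hat\kappa}}\;,\qquad
 \cosh y_2=\frac{\Delta^2-m^2\Sigma}{2m^2Q^2\sqrt{\hat\kappa}}\;.
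\end{split}
\end{equation}
For $g\to Q\bar Q$ we use $T_R\,[-g^{\mu\nu}-4k_\perp^\mu k_\perp^\nu/t]\,(\Delta-t)/Y(t)$, where $k_\perp$ is the part of $p_i$ orthogonal to $p_i+p_j$ and $K$. The last factor is the inverse velocity introduced in~\cite{CDST}, and it cancels the square root in the phase space. With $v_t^2=1-4m^2/t$, the bracket averages to $1-v_t^2/3$. In terms of $v_+=v_{t_+}$,
\begin{equation}\label{eq:IgQ}
 I^{(p)}_{gQ}=\int_{4m^2}^{t_+}\frac{\dd t}t\,v_t\Big(1-\frac{v_t^2}3\Big)\Big(1-\frac t\Delta\Big)
 =\frac23\bigg[\ln\frac{1+v_+}{1-v_+}-2v_++v_+^3\Big(\frac13-\frac{t_+}\Delta\Big)\bigg]\;.
\end{equation}
This term is absent if $t_+<4m^2$. The final-state insertion operator is
\begin{equation}\label{eq:IFS}
 {\bf I}=C_\eps\sum_{i}\bigg[-\sum_{k\neq i}{\bf T}_i{\bf T}_k\,S^{-\eps}I^{(s)}_{ik}+Q^{-2\eps}I^{(p)}_i\bigg]\;,
\end{equation}
where $i$ runs over final-state partons and $k$ over all partons. The term $I^{(p)}_i$ is $C_FI^{(p)}_{qq}$ for a light quark, $C_FI^{(p)}_{QQ}$ for a heavy quark, and $C_AI^{(p)}_{gg}+T_Rn_fI^{(p)}_{gq}+T_R\sum_QI^{(p)}_{gQ}$ for a gluon.

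\subsection{Initial-state emitters}
An incoming parton $a$ uses the radiation kinematics for both types of counterterm~\cite{Hadron}. With $\tK$ a sum of final-state momenta,
\begin{equation}
 p_a=\tp_a/x\;,\qquad n=\tK+(1-x)\,p_a=K+p_j\;,\qquad E_j=(1-x)E_a\;.
\end{equation}
The phase space is Eq.~\eqref{eq:ps} with $z\to x$ and $J=1$~\cite{CS}. The ratio of flux factors adds a factor $x$.

The scalar kernel is Eq.~\eqref{eq:kernel} with $p_i\to p_a$, $m=0$, $\zeta/J=1$ and $L=z\tL/D(z)$ at $z=1/x$. Now $\rho$ must be negative, and its default value is $-\tp_k\tK/\tp_k\tp_a$. The steps leading to Eq.~\eqref{eq:B} give $-(2G/\eps)\,x^{1+2\eps}(1-x)^{-1-2\eps}B(1/x)$. Expanding in distributions, we obtain for a spectator of any mass
\begin{equation}\label{eq:IIS}
 I^{(s)}_{ak}(x)=\delta(1-x)\bigg[\frac1{\eps^2}+\frac{b_1}\eps+b_2-\frac{\pi^2}6\bigg]
 +4x\bigg[\frac{\ln(1-x)}{1-x}\bigg]_+-\frac{2x}{[1-x]_+}\bigg[\frac1\eps+2\ln x+b(1/x)\bigg]\;.
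\end{equation}

Let $a'$ be the parton that enters the Born process. The pure splitting counterterm is $8\pi\alpha_s\mu^{2\eps}/(2x\,p_ap_j)$ times the spin-dependent DGLAP kernel, with $\delta_{aa'}{\bf T}_a^2\,2x/(1-x)$ removed. Its transverse vector is the part of $p_j$ orthogonal to $p_a$ and $n$, so the azimuthal average is the spin-averaged kernel $P^{(p)}-\eps P'$. Reference~\cite{Hadron} evaluates this kernel at a shifted momentum fraction. By Eqs.~(20) and~(27) of that paper, the argument is $x+(1-x)\sin^2(\theta_{aj}/2)$ in the $n$ frame. Since $\sin^2(\theta_{aj}/2)$ is uniformly distributed in four dimensions, the shift adds
\begin{equation}
 \delta P(x)=\int_x^1\dd x'\,\frac{P^{(p)}(x')-P^{(p)}(x)}{x'-x}\;.
\end{equation}
The unshifted term follows from Eq.~\eqref{eq:ang2} with $c=\hat n$, and equals $-C_\eps(G/\eps)(4E_j^2)^{-\eps}(P^{(p)}-\eps P')$. With $\kappa=\tK^2/(2\tp_a\tK)$, the integrated counterterm is $C_\eps(2\tp_a\tK)^{-\eps}$ times
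\begin{equation}\label{eq:ISpure}
 I^{(p)}_{aa'}(x)=P^{(p)}(x)\bigg[-\frac1\eps+\ln\frac{(1-x)^2}{x(1-x+x\kappa)}\bigg]+P'(x)+\delta P(x)\;.
\end{equation}
The functions are listed in Tab.~\ref{tab:is}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 $a\to a'$ & $P^{(p)}$ & $P'$ & $\delta P$\\\hline
 $q\to q$ & $C_F(1-x)$ & $C_F(1-x)$ & $-C_F(1-x)$\\
 $g\to q$ & $T_R[x^2+(1-x)^2]$ & $2T_R\,x(1-x)$ & $T_R(1-x)(3x-1)$\\
 $q\to g$ & $C_F[1+(1-x)^2]/x$ & $C_F\,x$ & $C_F[(2/x)\ln x+1-x]$\\
 $g\to g$ & $2C_A(1-x)(1+x^2)/x$ & $0$ & $C_A[(2/x)\ln x+(1-x)(1-3x)]$
\end{tabular}
\caption{Initial-state remainders. If the kernel is evaluated at $x$, $\delta P$ is omitted.\label{tab:is}}
\end{table}

Including the $\overline{\rm MS}$ counterterm, each incoming leg contributes
\begin{equation}\label{eq:IIStot}
\begin{split}
 {\bf I}_{aa'}(x)&=C_\eps\bigg[-\delta_{aa'}\sum_{k\ne a'}{\bf T}_{a'}{\bf T}_k\,S^{-\eps}I^{(s)}_{ak}(x)+(2\tp_a\tK)^{-\eps}I^{(p)}_{aa'}(x)+\frac{\mu_F^{-2\eps}}\eps P_{aa'}(x)\bigg]\;,\\
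 P_{aa'}(x)&=\delta_{aa'}\bigg[{\bf T}_a^2\frac{2x}{[1-x]_+}+\gamma_a\,\delta(1-x)\bigg]+P^{(p)}(x)\;,
\end{split}
\end{equation}
with $\gamma_q=3C_F/2$ and $\gamma_g=11C_A/6-2T_Rn_f/3$. At fixed Born momenta with momentum fraction $\xi$, the parton density $f_{a'}(\xi)$ is replaced by $\sum_a\int_\xi^1(\dd x/x)\,f_a(\xi/x)\,{\bf I}_{aa'}(x)$. Equations~\eqref{eq:IFS} and~\eqref{eq:IIStot} complete the scheme.

\section{Analytic tests and validation}
\label{sec:tests}
We first show that the counterterms cancel all singularities of the real and virtual corrections. We then compare the finite parts with three independent results.

\subsection{Cancellation of singularities}
Equation~\eqref{eq:kernel} can be rearranged as
\begin{equation}\label{eq:square}
 \bar w_{ik}=-\frac\zeta{2J}\,\frac{Lp_j}{(p_i+L)p_j}\bigg(\frac{p_i}{p_ip_j}-\frac L{Lp_j}\bigg)^2\;.
\end{equation}
The vector in parentheses is orthogonal to the light-like $p_j$, so its square is not positive. By Eq.~\eqref{eq:L}, $L$ is causal and future-pointing. Hence $\bar w_{ik}\ge0$. Dropping the mass terms in Eq.~\eqref{eq:square} and using $cp_j\ge E_jc^2/(2c\hat n)$ for $c=p_i+L$, we find
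\begin{equation}\label{eq:bound}
 0\le\bar w_{ik}\le\frac\zeta J\,\frac{(p_i+L)n}{(p_ip_j)(p_jn)}\;.
\end{equation}
The kernel thus has no singularity along the spectator. The bound is independent of the azimuth, and can serve as the overestimate when the first emission is generated.

For soft $j$, the mapping becomes the identity and Eq.~\eqref{eq:square} becomes the massive eikonal times $\nu_{ik}p_kp_j/(p_ip_j+\nu_{ik}p_kp_j)$. This factor and its partner for $i\leftrightarrow k$ add up to one, because $\nu_{ik}\nu_{ki}=1$. The sum of the terms~\eqref{eq:ct} is therefore the soft limit of the squared amplitude. The remainders are integrable in this limit.

In the (quasi-)collinear limit, $\zeta/J\to1$ and $Lp_i/Lp_j\to z/(1-z)$. Hence
\begin{equation}
 2p_ip_j\,\bar w_{ik}\to\frac{2z}{1-z}-\frac{m^2}{p_ip_j}\;,\qquad
 2p_ap_j\,\bar w_{ak}\to\frac1x\,\frac{2x}{1-x}\;.
\end{equation}
Neither limit depends on $k$, so color conservation replaces $-\sum_k{\bf T}_i{\bf T}_k$ by ${\bf T}_i^2$. Adding the remainders gives the complete spin-dependent splitting functions. For $g\to gg$, both assignments of $i$ and $j$ contribute.

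We turn to the poles, and let $s_{ik}=2\tp_i\tp_k$. In Eq.~\eqref{eq:IIStot}, all poles that are not proportional to $\delta(1-x)$ cancel by color conservation. The two legs of a dipole combine as follows.
\begin{itemize}
\item For two massless legs, $\beta=b_1=0$, and their scales $S$ are $\nu_{ik}s_{ik}$ and $s_{ik}/\nu_{ik}$.
\item For massless $i$ and massive $k$, leg $i$ has $S=\nu_{ik}s_{ik}$ and $\beta=\nu_{ik}m_k^2/s_{ik}$. Leg $k$ has $\alpha=1/\beta$, so its $A_0(1)$ is $b_1-\ln\beta-1$. Both $b_1$ and $\nu_{ik}$ cancel in the sum.
\item For two massive legs, their exchange maps $(\alpha,\beta)$ to $(1/\beta,1/\alpha)$. The two values of $A_0(1)$ add up to $\frac{\alpha+\beta}{\alpha-\beta}\ln\frac\alpha\beta-2$, and $v_{ik}=\frac{\alpha-\beta}{\alpha+\beta}$ is the relative velocity.
\end{itemize}
The sum of all insertion operators thus has the singular part
\begin{equation}
 \frac{\alpha_s}{2\pi}\frac{(4\pi)^\eps}{\Gamma(1-\eps)}\bigg[\sum_i\frac{\gamma_i}\eps-\sum_{i<k}{\bf T}_i{\bf T}_k\,\mathcal S_{ik}\bigg]\;,\qquad
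 \mathcal S_{ik}=\begin{cases}
 \dfrac2{\eps^2}+\dfrac2\eps\ln\dfrac{\mu^2}{s_{ik}} & m_i=m_k=0\;,\\[3mm]
 \dfrac1{\eps^2}+\dfrac1\eps\ln\dfrac{\mu^2m_k^2}{s_{ik}^2} & m_i=0<m_k\;,\\[3mm]
 -\dfrac1{\eps\,v_{ik}}\ln\dfrac{1+v_{ik}}{1-v_{ik}} & m_i,m_k>0\;,
 \end{cases}
\end{equation}
with $\gamma_Q=C_F$. This is minus the universal singular part of the one-loop correction~\cite{CDT,CDST}, for all allowed $\tK$, $\nu_{ik}$ and $\rho$.

\subsection{Massless final states}
Set $\beta=0$ and use Eq.~\eqref{eq:default}. In the variables $\tau=2\tp_i\tK/s_{ik}$ and $\mu_K=\tK^2/s_{ik}$ of~\cite{HKMR}, we have $S=s_{ik}\tau/\rho$, $\tilde\vartheta=\mu_K/(\rho\tau)$ and $b_2=\Li(1-\tilde\vartheta)$. Both Eq.~\eqref{eq:I0} and the expansion of Eq.~\eqref{eq:appell} give
\begin{equation}\label{eq:ml}
 I^{(s)}_{ik}=\frac1{\eps^2}+\frac2\eps+6-\frac{\pi^2}2+\Li\Big(1-\frac{\mu_K}{\rho\tau}\Big)
 -2\re\Li\Big(1+\frac1\rho\Big)+2\big(1+\rho+\ln|\rho|\big)\ln\frac{\rho+1}\rho\;.
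\end{equation}
After multiplying by $(\rho/\tau)^\eps$ and dropping terms antisymmetric in $i$ and $k$, this is the result of~\cite{HKMR}, apart from the sign of the last term. That sign appears to be misprinted in the July 2025 preprint. It is fixed by the limit $\rho\to\infty$ at constant $\tilde\vartheta$, where $D=1$ and Eq.~\eqref{eq:B} is a beta function. The rational constant must then be $8$, while the opposite sign gives $4$.

\subsection{Small quark masses}
A nontrivial test of the finite terms is the limit $m\to0$ at fixed spectator mass and recoil. Let $\Lambda=\ln\alpha$ and $\Lambda_E=\ln(4\tilde E_i^2/S)$. In this limit $z_-\to0$, $\ell/\alpha\to\tp_i$, $a_U(1)\to1+\beta$ and $a_V(1)\to\beta$. Moreover,
\begin{equation}
\begin{gathered}
 A_0(z)\to\Lambda+2\ln z-b(z)-1\;,\qquad 2y_{\tp_i}\to\Lambda+\Lambda_E\;,\qquad
 F(\tp_i)\to\frac{(\Lambda+\Lambda_E)^2}4+\frac{\pi^2}6\;,\\
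 \ln X^2(\tp_i+\tL)\to-\Lambda_E-\ln(1+\beta)\;,\qquad \ln X^2(\tL)\to-\Lambda_E-\ln\beta\;.
\end{gathered}
\end{equation}
The first limit fails for $\alpha z^2\lesssim1$, but this region contributes to $R$ only at order $1/\alpha$, up to logarithms. Equations~\eqref{eq:A1} and~\eqref{eq:Im} then yield
\begin{equation}
 A_1(1)\to A_0(1)\Lambda_E+\frac{\Lambda^2}2-\Lambda+\frac{\pi^2}3-b_2\;,\qquad
 R\to2-\frac{\pi^2}3-A_0(1)-R_0\;.
\end{equation}
We subtract the massless results, Eqs.~\eqref{eq:I0split} and~\eqref{eq:pure0}, from the massive ones, Eqs.~\eqref{eq:Im} and~\eqref{eq:IQ}. All dependence on $\beta$, $\rho$, $\Lambda_E$ and $\hat\kappa$ cancels, leaving
\begin{equation}
 I^{(s)}_{ik}\big|_{m\to0}-I^{(s)}_{ik}\big|_{m=0}=-\Big(\frac S{m^2}\Big)^\eps\bigg[\frac1{\eps^2}+\frac1\eps+2+\frac{\pi^2}6\bigg]\;,\qquad
 I^{(p)}_{QQ}\big|_{m\to0}-I^{(p)}_{qq}=\Big(\frac{Q^2}{m^2}\Big)^\eps\frac1{2\eps}\;.
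\end{equation}
The limit of a vanishing spectator mass is smooth. By color conservation, each quark leg therefore changes the insertion operator by
\begin{equation}\label{eq:Z}
 -C_\eps\,C_F\,m^{-2\eps}\bigg[\frac1{\eps^2}+\frac1{2\eps}+2+\frac{\pi^2}6\bigg]\;.
\end{equation}
The virtual correction changes by the factor of Mitov and Moch~\cite{MM}, once per leg. In the $\overline{\rm MS}$ normalization it is
\begin{equation}
 Z=1+\frac{\alpha_s}{2\pi}C_F\Big(\frac{\mu^2}{m^2}\Big)^\eps\bigg[\frac1{\eps^2}+\frac1{2\eps}+2+\frac{\pi^2}{12}\bigg]\;.
\end{equation}
Conversion to our normalization multiplies the correction by $1+\eps^2\pi^2/12$, so Eq.~\eqref{eq:Z} equals $1-Z$. The two changes cancel, including their finite parts, as required by the smooth massless limit of infrared-safe cross sections.

\subsection{Drell-Yan production}
Consider the inclusive production of a vector boson of mass $M_V$ that absorbs the recoil. We set $\mu=\mu_F=M_V$, omit $\delta P$, and quote coefficients of $\alpha_s/2\pi$. Both legs have $\rho=-1$, $\kappa=1$, $S=M_V^2$, $b_1=b_2=0$ and $b(1/x)=-\ln x$. Adding the virtual correction, $C_F(-2/\eps^2-3/\eps-8+\pi^2)\,\delta(1-x)$, to Eq.~\eqref{eq:IIStot} for both legs gives
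\begin{equation}\label{eq:DY}
 C_F\bigg\{4(1+x^2)\bigg[\frac{\ln(1-x)}{1-x}\bigg]_+-2\,\frac{1+x^2}{1-x}\ln x+\Big(\frac{2\pi^2}3-8\Big)\delta(1-x)+2(1-x)\bigg\}\;.
\end{equation}
Let $s=M_V^2/x$, $t=2p_ap_j$ and $u=(1-x)s-t$. In units of $8\pi\alpha_sC_F$ times the Born term, the real correction is $(t^2+u^2+2M_V^2s)/(M_V^2tu)$. The counterterms add up to $2s/(tu)+(1/t+1/u)(1-x)/x$, so the difference is $-2/M_V^2$. Its integral with the measure $x\,\dd t$ over $0<t<(1-x)s$ is $-2(1-x)$, which removes the last term of Eq.~\eqref{eq:DY}.

In the gluon channel, the real correction is $T_R(s^2+t^2-2M_V^2u)/(M_V^2st)$. After subtraction, $T_R(2M_V^2+t)/(M_V^2s)$ remains, which integrates to $T_R(1-x)(1+3x)/2$. Together with Eq.~\eqref{eq:ISpure} this gives
\begin{equation}
 T_R\bigg\{\big[x^2+(1-x)^2\big]\ln\frac{(1-x)^2}x+\frac12+3x-\frac72x^2\bigg\}\;.
\end{equation}
Both channels reproduce the known $\overline{\rm MS}$ coefficient functions~\cite{DY}.

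\section{Outlook}
\label{sec:outlook}
We have extended the analytic subtraction in \Alaric{} kinematics from massless final states to processes with heavy quarks and incoming massless partons. The insertion operators contain no numerical integration apart from the convolution with parton densities, and they allow a separate recoil system for each leg. They provide the process-independent input to S-MC@NLO matching for reactions such as $e^+e^-\to b\bar b$, Drell-Yan production and $pp\to t\bar t$. The all-orders result, Eq.~\eqref{eq:appell}, may be useful for iterated counterterms in the NNLO construction of~\cite{CHK}.

The results of this paper are analytic. The scheme has not been implemented, and we present no matched or merged predictions. Its recoil safety is inherited from the mappings of~\cite{Herren,Assi,Hadron}, and we have not studied the logarithmic accuracy of the matched simulation separately. For massive emitters, the closed form applies to the new kernel, Eq.~\eqref{eq:kernel}, which must then also generate the first emission. The natural next steps are an implementation based on the overestimate in Eq.~\eqref{eq:bound}, and a numerical comparison with massive dipole subtraction.

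\begin{thebibliography}{99}
\bibitem{Buckley} A.~Buckley et al., Phys.\ Rept.\ {\bf 504}, 145 (2011).
\bibitem{Dasgupta} M.~Dasgupta, F.~A.~Dreyer, K.~Hamilton, P.~F.~Monni and G.~P.~Salam, JHEP {\bf 09}, 033 (2018), arXiv:1805.09327.
\bibitem{Herren} F.~Herren, S.~H\"oche, F.~Krauss, D.~Reichelt and M.~Sch\"onherr, JHEP {\bf 10}, 091 (2023), arXiv:2208.06057.
\bibitem{Assi} B.~Assi and S.~H\"oche, Phys.\ Rev.\ D {\bf 109}, 114008 (2024), arXiv:2307.00728.
\bibitem{Hadron} S.~H\"oche, F.~Krauss and D.~Reichelt, Phys.\ Rev.\ D {\bf 111}, 094032 (2025), arXiv:2404.14360.
\bibitem{MCNLO} S.~Frixione and B.~R.~Webber, JHEP {\bf 06}, 029 (2002).
\bibitem{SMCNLO} S.~H\"oche, F.~Krauss, M.~Sch\"onherr and F.~Siegert, JHEP {\bf 09}, 049 (2012).
\bibitem{MEPS} S.~H\"oche, F.~Krauss, M.~Sch\"onherr and F.~Siegert, JHEP {\bf 04}, 027 (2013).
\bibitem{HKMR} S.~H\"oche, F.~Krauss, P.~Meinzinger and D.~Reichelt, arXiv:2507.22837.
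\bibitem{HR} S.~H\"oche and D.~Reichelt, JHEP {\bf 09}, 176 (2026), arXiv:2604.13978.
\bibitem{CS} S.~Catani and M.~H.~Seymour, Nucl.\ Phys.\ B {\bf 485}, 291 (1997).
\bibitem{HLS} S.~H\"oche, S.~Liebschner and F.~Siegert, Eur.\ Phys.\ J.\ C {\bf 79}, 728 (2019), arXiv:1807.04348.
\bibitem{NS} G.~Bevilacqua, M.~Czakon, M.~Kubocz and M.~Worek, arXiv:1308.5605.
\bibitem{ESME} M.~van Beekveld et al., JHEP {\bf 10}, 038 (2025), arXiv:2504.05377.
\bibitem{PSmass} M.~van Beekveld, S.~Ferrario Ravasio, A.~Soto-Ontoso, G.~Soyez and R.~Verheyen, arXiv:2605.13953.
\bibitem{Flame} S.~Caletti, S.~Ferrario Ravasio, A.~Gavardi, D.~Lombardi and M.~Rocco, arXiv:2612.31506.
\bibitem{CDST} S.~Catani, S.~Dittmaier, M.~H.~Seymour and Z.~Tr\'ocs\'anyi, Nucl.\ Phys.\ B {\bf 627}, 189 (2002).
\bibitem{Angular} W.~L.~van Neerven, Nucl.\ Phys.\ B {\bf 268}, 453 (1986); W.~Beenakker, H.~Kuijf, W.~L.~van Neerven and J.~Smith, Phys.\ Rev.\ D {\bf 40}, 54 (1989); V.~E.~Lyubovitskij, F.~Wunder and A.~S.~Zhevlakov, JHEP {\bf 06}, 066 (2021). See also Sec.~V\,A of~\cite{Assi}.
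\bibitem{tHV} G.~'t Hooft and M.~Veltman, Nucl.\ Phys.\ B {\bf 153}, 365 (1979).
\bibitem{CDT} S.~Catani, S.~Dittmaier and Z.~Tr\'ocs\'anyi, Phys.\ Lett.\ B {\bf 500}, 149 (2001).
\bibitem{MM} A.~Mitov and S.~Moch, JHEP {\bf 05}, 001 (2007).
\bibitem{DY} G.~Altarelli, R.~K.~Ellis and G.~Martinelli, Nucl.\ Phys.\ B {\bf 157}, 461 (1979); R.~K.~Ellis, W.~J.~Stirling and B.~R.~Webber, {\it QCD and Collider Physics} (Cambridge University Press, 1996), Ch.~9.
\bibitem{CHK} J.~M.~Campbell, S.~H\"oche and M.~Knobbe, arXiv:2606.26247.
\end{thebibliography}
\end{document}
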